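\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\operatorname{Re}}
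\newcommand{\im}{\operatorname{Im}}

\title{On the distribution of compact curves\\ in complex parallelizable threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact complex parallelizable threefold. A holomorphic map from a compact Riemann surface to $X$ is called full if no non-zero holomorphic $1$-form of $X$ pulls back to zero. We show that full maps exist exactly when $X$ is neither a non-algebraic torus nor a non-arithmetic Iwasawa manifold. When they exist, their sources are dense in the moduli space $\mathcal M_g$ for every $g\geqslant 3$.

For compact quotients of $\SL$, this strengthens the recent solution of a question of Ghys and Huckleberry--Winkelmann to a density theorem, which also holds in genus $2$. For Iwasawa manifolds, it gives a negative answer to a question of Rogov and identifies the obstruction to the existence of curves lying in no torus.
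\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex threefold with trivial holomorphic tangent bundle. By a theorem of Wang \cite{wang}, $X=\Gamma\backslash G$ for a simply connected complex Lie group $G$ and a cocompact lattice $\Gamma$. Four groups occur \cite{nakamura}:
\begin{itemize}
\item $G=\C^3$, and $X$ is a complex torus;
\item $G=\Heis$, the complex Heisenberg group, and $X$ is an \emph{Iwasawa manifold};
\item $G=\Sol=\C\ltimes\C^2$, where $z\in\C$ acts by $\diag(e^z,e^{-z})$, and $X$ is a \emph{Nakamura manifold};
\item $G=\SL$.
\end{itemize}
Only the tori are K\"ahler. This paper is about the compact curves in $X$. To a holomorphic map $f:C\to X$ from a compact Riemann surface we attach the subspace
\[
W_f=f^*H^0(X,\Omega^1_X)\subset H^0(C,K_C),
\]
and we say that $f$ is \emph{full} if $\dim W_f=3$. This forces $C$ to have genus at least $3$. The image of a full map lies in no orbit of a proper connected complex subgroup of $G$.

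\begin{problem}\label{problem}
Which $X$ receive a full map, and which Riemann surfaces occur as sources?
\end{problem}

Dimension three is the critical one. In a parallelizable manifold of dimension $n$, maps from curves of genus $g$ have expected dimension $3g-3+\chi(f^*T_X)=(3-n)(g-1)$.

The most studied case is $G=\SL$, where the existence of non-trivial curves of genus at least $2$ is a question of Huckleberry--Winkelmann \cite{hw} and Ghys \cite{ghys}. After local results of Calsamiglia--Deroin--Heu--Loray \cite{cdhl} and Biswas--Dumitrescu \cite{bd}, the first examples were found by Biswas--Dumitrescu--Heller--Heller \cite{bdhh} for particular lattices. Lin--Markovi\'c \cite{lm} recently obtained curves for arbitrary cocompact lattices. We refer to \cite{winkelmann} for the general theory of subvarieties of parallelizable manifolds.

\subsection*{Classification and density}

Write $\Heis=\C^3$ with the product
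\[
(x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-yx')\big).
\]
We call an Iwasawa manifold \emph{arithmetic} if an automorphism of $\Heis$ sends $\Gamma$ into $K^3$ for some imaginary quadratic field $K\subset\C$. The classical Iwasawa manifold, built from $\Z[i]$, is arithmetic.

Let $\mathcal G_g$ be the Grassmann bundle over Teichm\"uller space whose points are the pairs $(C,W)$, with $W\subset H^0(C,K_C)$ of dimension $3$. Let $\mathrm{FL}_g(X)\subset\mathcal G_g$ be the set of pairs $(C,W_f)$ with $f:C\to X$ full. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a compact complex parallelizable threefold. The following are equivalent:
\begin{itemize}
\item[(i)] $\mathrm{FL}_g(X)$ is non-empty for some $g$;
\item[(ii)] $\mathrm{FL}_g(X)$ is dense in $\mathcal G_g$ for every $g\geqslant3$;
\item[(iii)] $X$ is neither a non-algebraic torus nor a non-arithmetic Iwasawa manifold.
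\end{itemize}
\end{theorem}

The curves mapping to $X$ are thus distributed in moduli like a Noether--Lefschetz locus: they are dense, although a very general curve is not among them.

\begin{corollary}\label{cormoduli}
Assume that $X$ satisfies (iii), and let $g\geqslant3$.
\begin{itemize}
\item[(a)] The curves admitting a full, generically injective immersion into $X$ are dense in $\mathcal M_g$.
\item[(b)] The curves admitting a non-constant map to $X$ lie in a countable union of locally closed submanifolds of codimension at least $g$ in Teichm\"uller space.
\end{itemize}
\end{corollary}

\subsection*{Prescribed monodromy in $\SL$}

For $G=\SL$ we prove more. An \emph{$\mathfrak{sl}_2$-system} on $C$ is a holomorphic $\SL$-connection on the trivial bundle.

\begin{theorem}\label{mainsl}
Let $g\geqslant2$, and let $\pi$ be the fundamental group of the closed oriented surface of genus $g$.
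\begin{itemize}
\item[(a)] Let $\Gamma\subset\SL$ be any non-elementary subgroup. The curves carrying an $\mathfrak{sl}_2$-system with non-elementary monodromy contained in $\Gamma$ are dense in $\mathcal M_g$.
\item[(b)] Let $\rho:\pi\to\SL$ have discrete image and send every non-trivial element to a loxodromic one. The curves carrying an $\mathfrak{sl}_2$-system whose monodromy is $\rho$, for some marking, are dense in $\mathcal M_g$.
\end{itemize}
\end{theorem}

Part (b) applies to the surface subgroups of cocompact lattices constructed by Kahn--Markovi\'c \cite{km}. Each of them is therefore realized by a dense set of $\pi_1$-injective holomorphic curves. It is an analogue, for systems, of Gupta's density theorem for projective structures with fixed Fuchsian holonomy \cite{gupta}.

\subsection*{Curves in Iwasawa manifolds}

Rogov \cite[\S5]{rogov} asks whether every holomorphic map from a smooth projective variety to a complex nilmanifold factors through an abelian variety. The answer is negative, and for Iwasawa manifolds we can say exactly what happens.

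\begin{corollary}\label{coriwa}
In a non-arithmetic Iwasawa manifold, every irreducible compact curve lies in a two-dimensional complex torus. For an arithmetic one and for every $g\geqslant 3$, a dense set of curves of genus $g$ admit maps to it which factor through no complex torus.
\end{corollary}

\begin{remark}
Theorem 4.2 and Corollary 4.8 of the arXiv version of \cite{rogov} assert the first conclusion for all Iwasawa manifolds. The proof of Proposition 4.4 there uses that two elements of $G$ with the same image in the base torus differ by a central element. They may also differ by an element of the lattice.
\end{remark}

\subsection*{Methods}

For the three solvable groups, the monodromy map is generically open onto an explicit space of representations. We then approximate by representations which are rational with respect to $\Gamma$. This is the mechanism of Green's density criterion \cite{chm}. In the abelian case it is essentially the argument of Colombo--Pirola \cite{cp}, and the infinitesimal input is that of \cite{bd}. The new points are the arithmetic obstruction for $\Heis$ and the rational approximation for $\Sol$.

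For $\SL$ there are no dilations to clear denominators. We use instead the WKB asymptotics of $t\theta$ as $t\to\infty$, near a system $\theta$ whose determinant is a one-cylinder Strebel differential, and we match them with the iterates of a Dehn twist. WKB analysis was applied to Ghys's question in \cite{bdhhm,lm}. Our coordinates on representations are a variant of those of Fock--Goncharov \cite{fg}, whose asymptotic relation with periods is due to Gaiotto--Moore--Neitzke \cite{gmn}.

\subsection*{Organization of the paper}

Sect.~\ref{s2} translates the problem into one about monodromy and proves the infinitesimal statement. Sects.~\ref{s3}, \ref{s4} and \ref{s5} treat the three solvable groups, and Sect.~\ref{s6} treats $\SL$. The statements above are deduced in Sect.~\ref{s7}.

\subsection*{Conventions and notations}

\begin{itemize}
\item Density refers to the euclidean topology. Automorphisms of complex Lie groups are holomorphic.
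\item Standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi$ satisfy $\prod[a_i,b_i]=1$, where $[a,b]=aba^{-1}b^{-1}$. For vectors indexed by them we put
\[
\langle x,y\rangle=\sum_i\big(x(a_i)y(b_i)-x(b_i)y(a_i)\big).
\]
On period vectors of holomorphic $1$-forms, $\langle x,y\rangle$ vanishes and $\sqrt{-1}\,\langle x,\bar y\rangle$ is a positive definite hermitian form.
\item An element of $\SL$ is loxodromic if its eigenvalues have modulus different from $1$. A subgroup is non-elementary if it contains two loxodromic elements with no common fixed point in $\mathbb P^1$.
\end{itemize}

\section{Holomorphic systems and their monodromy}\label{s2}

\subsection{Maps as systems}

\begin{setting}
Let $g\geqslant2$. Let $U$ be a ball in Teichm\"uller space over which the universal curve has a holomorphic section, which we use as base point. Let $G$ be a connected complex Lie group with Lie algebra $\g$. We denote by $\Sys$ the manifold of pairs $(C,\theta)$ with $C\in U$ and $\theta\in H^0(C,K_C)\otimes\g$. We denote by $W_\theta\subset H^0(C,K_C)$ the span of the components of $\theta$.
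\end{setting}

If $\dim G=3$, then $\dim\Sys=6g-3$. On a curve there is no integrability condition. Hence there is a unique holomorphic map $F$ from the universal cover of $C$ to $G$ such that $F^{-1}dF=\theta$ and $F=1$ at the base point. It satisfies $F(\gamma x)=\rho_\theta(\gamma)F(x)$ for a homomorphism $\rho_\theta:\pi\to G$. This defines a holomorphic map
\[
\Mon:\Sys\longrightarrow\Hom(\pi,G)\subset G^{2g},\qquad (C,\theta)\longmapsto\rho_\theta .
\]

\begin{lemma}\label{dictionary}
Let $X=\Gamma\backslash G$ be compact. A subspace $W\subset H^0(C,K_C)$ is of the form $W_f$, for some $f:C\to X$, if and only if $W=W_\theta$ for a system with $\rho_\theta(\pi)\subset\Gamma$. It is enough that some automorphism of $G$ sends $\rho_\theta(\pi)$ into $\Gamma$.
\end{lemma}

\begin{proof}
As $X$ is compact, its holomorphic $1$-forms are the left-invariant ones. If $\rho_\theta(\pi)\subset\Gamma$, then $F$ descends to a map $f$ with $W_f=W_\theta$. Conversely, lift $f$ to an equivariant map to $G$, and translate it on the right so that it sends the base point to $1$. This changes neither the monodromy nor the span of the components of $F^{-1}dF$. Finally, composing $F$ with an automorphism of $G$ does not change $W_\theta$.
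\end{proof}

\subsection{The infinitesimal criterion}

\begin{definition}
A subspace $W\subset H^0(C,K_C)$ is \emph{generating} if the multiplication map $W\otimes H^0(C,K_C)\to H^0(C,K_C^2)$ is surjective.
\end{definition}

\begin{theorem}[Lazarsfeld, see {\cite[Thm.~1.1]{gieseker}}]\label{laz}
If $C$ is not hyperelliptic and $g\geqslant 3$, a general three-dimensional subspace of $H^0(C,K_C)$ is generating.
\end{theorem}

Generating pairs therefore form a dense open subset of $\mathcal G_g$. For reductive groups, part (ii) below is essentially the criterion of \cite{bd}. We include a proof valid for every $G$.

\begin{proposition}\label{immersion}
Let $(C,\theta)\in\Sys$.
\begin{itemize}
\item[(i)] If a tangent vector at $(C,\theta)$ lies in $\ker d\Mon$, its Kodaira--Spencer class annihilates $W_\theta\cdot H^0(C,K_C)$ under Serre duality.
\item[(ii)] If $W_\theta$ is generating, $\Mon$ is an immersion at $(C,\theta)$.
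\end{itemize}
\end{proposition}

\begin{proof}
(i) Represent the vector by a family $(C_s,\theta_s)$ over a disc, with total space $\mathcal C$ and Kodaira--Spencer class $\kappa$. The maps $F_s$ form a holomorphic map $F$ on the universal cover of $\mathcal C$. Since $\rho_{\theta_s}$ is constant to first order, the form $F^{-1}dF$ is $\pi$-invariant along $s=0$. It thus lifts $\theta$ to a section of $\Omega^1_{\mathcal C}|_C\otimes\g$. The coboundary map of
\[
0\to\mathcal O_C\to\Omega^1_{\mathcal C}|_C\to K_C\to0
\]
is the product with $\kappa$. Hence $\kappa\cdot W_\theta=0$ in $H^1(C,\mathcal O_C)$, which is the claim.

(ii) By (i), a vector in the kernel is tangent to a family $(C,\theta+s\dot\theta)$ on the fixed pointed curve $C$. The function $u=F^{-1}\partial_sF|_{s=0}$ descends to $C$, is holomorphic, and vanishes at the base point. So $u=0$, and $\dot\theta=du+[\theta,u]=0$.
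\end{proof}

\begin{corollary}\label{open}
Assume that $W_\theta$ is generating. Let $Z\subset\Sys$ be an analytic germ at $(C,\theta)$ of dimension at least $d$. Let $R\subset G^{2g}$ be an irreducible analytic germ at $\rho_\theta$ of dimension $d$ containing $\Mon(Z)$. Then $\Mon$ maps $Z$ isomorphically onto $R$.
\end{corollary}

\begin{proof}
The map $\Mon$ is a local embedding, so $\Mon(Z)$ is an analytic subgerm of $R$ of dimension at least $d$.
\end{proof}

\section{Abelian varieties}\label{s3}

The following will be used for threefolds, and also for elliptic curves in Sect.~\ref{s5}.

\begin{proposition}\label{abelian}
Let $B$ be an abelian variety of dimension at most $3$, and let $g\geqslant3$. There is a dense set of pairs $(C,W)\in\mathcal G_g$ for which some holomorphic map $p:C\to B$ induces an injection $p^*:H^0(B,\Omega^1_B)\to W$.
\end{proposition}

\begin{proof}
Start from a generating pair $(C,W)$ and put $H=\Hom(\pi,\Q)$. A basis of $W$ is a system for $G=\C^3$. Near it, $\Mon$ takes values in the space of linearly independent triples in $H_\C$ which are pairwise orthogonal for $\langle\,,\rangle$. This is a manifold of dimension $6g-3$. By Corollary \ref{open}, for every $\sigma\in\Sp(H_\R)$ close to the identity there is a pair $(C',W')$ close to $(C,W)$ with $W'=\sigma W$ in $H_\C$.

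A polarization of $B$ gives a symplectic form on $H^1(B,\Q)$ for which $H^{1,0}(B)$ is isotropic and positive. Choose an isometric embedding $H^{1,0}(B)\to W$ for the two hermitian forms. Together with its conjugate, it defines a symplectic embedding $\varphi:H^1(B,\R)\to H_\R$.

Choose also a symplectic embedding $\varphi_0:H^1(B,\Q)\to H$. By Witt's theorem, $\varphi=\sigma_1\varphi_0$ for some $\sigma_1\in\Sp(H_\R)$. Take $\sigma_2\in\Sp(H)$ close to $\sigma_1$, and put $\sigma=\sigma_2\sigma_1^{-1}$. Then $\sigma\varphi$ is rational and sends $H^{1,0}(B)$ into $W'$. It is an injective morphism of Hodge structures $H^1(B,\Q)\to H^1(C',\Q)$, so a non-zero multiple of it is induced by a map $C'\to B$.
\end{proof}

\section{Iwasawa manifolds}\label{s4}

In this section $G=\Heis$. The coordinates $(x,y,z)$ are exponential coordinates for a basis of $\g$ with $[e_1,e_2]=e_3$.

\subsection{Lattices}

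We use Mal'cev's theorem \cite[Ch.~II]{raghunathan}: the $\Q$-span $\g_\Q$ of $\log\Gamma$ is a rational form of the real Lie algebra underlying $\g$, and every element of $\exp\g_\Q$ has a positive power in $\Gamma$.

\begin{lemma}\label{heislattice}
After applying an automorphism of $G$, there are an imaginary quadratic field $K\subset\C$ and $c=(c_1,c_2)\in\C^2$ such that
\[
\g_\Q=\{(x,y,z):\ x,\ y,\ z-c_1\bar x-c_2\bar y\in K\}.
\]
\end{lemma}

\begin{proof}
Choose $e_1,e_2\in\g_\Q$ which are $\C$-linearly independent modulo the centre, and let $e_3=[e_1,e_2]$. The centre of $\g_\Q$ is $Ke_3$, where $K\subset\C$ is a two-dimensional $\Q$-subspace which contains $1$ and spans $\C$ over $\R$.

Taking brackets with $e_1$ and $e_2$ shows that the image of $\g_\Q$ in $\C e_1\oplus\C e_2$ lies in $K^2$. By dimension it equals $K^2$. The bracket then shows that $K\cdot K\subset K$, so $K$ is an imaginary quadratic field.

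Choose a $\Q$-linear map $s:K^2\to\C$ with $(x,y,s(x,y))\in\g_\Q$. Its $\R$-linear extension is the sum of a $\C$-linear form $l$ and an antilinear form $c_1\bar x+c_2\bar y$. The automorphism $(x,y,z)\mapsto(x,y,z-l(x,y))$ removes $l$.
\end{proof}

Every pair $(K,c)$ defines a rational form, hence a class of lattices. If $c\in K^2$, then $\g_\Q=K^3$ and $X$ is arithmetic.

\subsection{The period relations}

We describe a homomorphism $\pi\to G$ by the three vectors $x,y,z\in\C^{2g}$ formed by the coordinates of the images of the standard generators.

\begin{lemma}\label{heisrelations}
There are polynomials $P_1,P_2$ with rational coefficients such that the monodromy of every system satisfies
\begin{equation}\label{eqheis}
\langle x,y\rangle=0,\qquad\langle x,z\rangle=P_1(x,y),\qquad\langle y,z\rangle=P_2(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\g$ be the central extension of $\g$ obtained by adding $e_4=[e_1,e_3]$ and $e_5=[e_2,e_3]$, and let $\tilde G$ be the corresponding simply connected group. A $\g$-valued form lifts to a $\tilde\g$-valued form, so its monodromy lifts to $\tilde G$.

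Write the lifted generators as $\exp A_i$ and $\exp B_i$. The algebra $\tilde\g$ is nilpotent of class $3$ and its derived algebra is abelian. The Campbell--Hausdorff formula therefore turns the surface relation into
\[
\sum_i\Big([A_i,B_i]+\tfrac12\big[A_i+B_i,[A_i,B_i]\big]\Big)=0 .
\]
The double brackets depend only on $x$ and $y$. The coefficients of $e_3,e_4,e_5$ give \eqref{eqheis}.
\end{proof}

\subsection{The dichotomy}

\begin{proposition}\label{heisneg}
If $X$ is not arithmetic, then $f^*dx$ and $f^*dy$ are linearly dependent for every $f:C\to X$. In particular, no such map is full.
\end{proposition}

\begin{proof}
Normalize $\Gamma$ as in Lemma \ref{heislattice}, and suppose that the two forms are independent. By Lemma \ref{dictionary} and its proof, $f$ gives a system with monodromy in $\Gamma$, whose vectors $x,y\in K^{2g}$ are the periods of $f^*dx$ and $f^*dy$. We have $z=c_1\bar x+c_2\bar y+k$ with $k\in K^{2g}$. Then \eqref{eqheis} gives
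\[
\begin{pmatrix}\langle x,\bar x\rangle&\langle x,\bar y\rangle\\ \langle y,\bar x\rangle&\langle y,\bar y\rangle\end{pmatrix}
\begin{pmatrix}c_1\\c_2\end{pmatrix}\in K^2 .
\]
The matrix has entries in $K$, and it is invertible by positivity. Hence $c\in K^2$, a contradiction.
\end{proof}

\begin{proposition}\label{heispos}
If $X$ is arithmetic, $\mathrm{FL}_g(X)$ is dense in $\mathcal G_g$ for all $g\geqslant3$.
\end{proposition}

\begin{proof}
We may assume that $\g_\Q=K^3$. Let $(C,W)$ be a generating pair, and choose $\theta$ with $W_\theta=W$. Let $R\subset\C^{6g}$ be the set of solutions of \eqref{eqheis} with $x,y$ independent. It is a manifold of dimension $6g-3$ containing $\rho_\theta$.

The $K$-points are dense in $R$. Indeed, one first approximates $x$, then $y$ subject to one linear equation, and then $z$ subject to two independent affine equations. By Corollary \ref{open}, there are systems arbitrarily close to $(C,\theta)$ with monodromy in $K^3$.

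For $m\geqslant 1$, consider the automorphism
\[
\delta_m(x,y,z)=(mx,my,m^2z)=(x,y,0)^m\,(0,0,z)^{m^2}.
\]
If $m$ is sufficiently divisible, $\delta_m$ sends the images of the $2g$ generators into $\Gamma$. We conclude by Lemma \ref{dictionary}.
\end{proof}

\section{Nakamura manifolds}\label{s5}

In this section $G=\Sol$. Its elements are pairs $(z,u)$ with $u=(u^x,u^y)\in\C^2$, and
\[
(z,u)(z',u')=(z+z',u+A_zu'),\qquad A_z=\diag(e^z,e^{-z}).
\]

\subsection{Lattices}

\begin{lemma}\label{sollattice}
After conjugation, $\Gamma$ contains a subgroup $\Lambda\ltimes\Delta$, where $\Lambda\subset\C$ and $\Delta\subset\C^2$ are lattices and $e^\Lambda=\varepsilon^\Z$ with $|\varepsilon|\neq1$.
\end{lemma}

\begin{proof}
By Mostow's theorem \cite[Ch.~III]{raghunathan}, a lattice in a simply connected solvable Lie group meets the nilradical in a lattice. So $\Delta=\Gamma\cap\C^2$ is a lattice, and the image $\Lambda_1$ of $\Gamma$ in $\C$ is a lattice too.

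The matrices $A_\lambda$ with $\lambda\in\Lambda_1$ and $|\re\lambda|\leqslant1$ are bounded and preserve $\Delta$, so they are finite in number. Thus $e^{\Lambda_1}$ is a discrete subgroup of $\C^\times$. It is not contained in the unit circle, so it has an infinite cyclic subgroup of finite index, generated by an element of modulus different from $1$.

Choose $\gamma_1=(\lambda_1,u_1)\in\Gamma$ with $e^{\lambda_1}\neq1$. Conjugating by an element of $\C^2$, we may assume that $u_1=0$. For $\gamma=(\lambda,u)\in\Gamma$ we have $[\gamma_1,\gamma]=(0,(A_{\lambda_1}-1)u)$. Hence $\Gamma$ is a subgroup of finite index of $\Lambda_1\ltimes(A_{\lambda_1}-1)^{-1}\Delta$. It therefore contains a subgroup of finite index of $\Lambda_1\times\{0\}$, which we shrink to obtain $\Lambda$.
\end{proof}

\subsection{Rational approximation}

Let $g\geqslant3$. To a tuple $(u_i,v_i)_{2\leqslant i\leqslant g}$ of vectors of $\C^2$ we attach the vector $\xi\in\C^{2g-2}$ of their first coordinates and the vector $\eta\in\C^{2g-2}$ of their second coordinates. With the standard symplectic form,
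\[
\langle\xi,\eta\rangle=\sum_i\det(u_i,v_i).
\]
The quadric $\langle\xi,\eta\rangle=0$ need not be rational with respect to $\Delta$. One more equation is enough to get around this.

\begin{lemma}\label{solapprox}
A tuple with $\langle\xi,\eta\rangle=\langle\xi,\bar\eta\rangle=0$ is a limit of tuples of vectors of $\Delta\otimes\Q$ satisfying $\sum\det(u_i,v_i)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the space of real alternating $\R$-bilinear forms on $\C^2$ which are invariant under $\diag(\varepsilon,\varepsilon^{-1})$. This matrix preserves $\Delta$, so $\mathcal A$ has a basis $\beta_1,\dots,\beta_r$ of forms taking rational values on $\Delta$. Moreover $\mathcal A$ contains $\re\det$ and $\im\det$. It is thus enough to approximate our tuple by rational solutions of
\begin{equation}\label{eqsol}
\sum_i\beta_k(u_i,v_i)=0\qquad(1\leqslant k\leqslant r).
\end{equation}

As $|\varepsilon|\neq1$, every $\beta\in\mathcal A$ vanishes on both coordinate axes. So $\beta(u,v)=b(u^x,v^y)-b(v^x,u^y)$ for an $\R$-bilinear form $b$ on $\C\times\C$. The hypothesis says that $\re\xi$ and $\im\xi$ are orthogonal to $\re\eta$ and $\im\eta$. It therefore implies \eqref{eqsol}.

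The orthogonal of $\re\eta$ and $\im\eta$ in $\R^{2g-2}$ has dimension at least $2g-4\geqslant2$. After a small perturbation preserving the hypothesis, we may assume that $\re\xi$ and $\im\xi$ span a plane. Since $g-1\geqslant2$, some rational Lagrangian subspace meets this plane trivially. After a rational symplectic change of basis, which preserves both rationality and \eqref{eqsol}, the numbers $u_2^x,\dots,u_g^x$ then span $\C$ over $\R$.

For this $u=(u_i)$, the equations \eqref{eqsol} are independent linear equations in $v=(v_i)$. Indeed, if $\beta(u_i,\cdot)=0$ for all $i$, then $b(u_i^x,\cdot)=0$ for all $i$, and so $\beta=0$. Hence the space of solutions $v$ varies continuously with $u$ nearby. It is a rational subspace when $u$ is rational. We approximate first $u$, and then $v$.
\end{proof}

\subsection{Density}

\begin{proposition}\label{solpos}
For every Nakamura manifold $X$ and every $g\geqslant3$, $\mathrm{FL}_g(X)$ is dense in $\mathcal G_g$.
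\end{proposition}

\begin{proof}
By Proposition \ref{abelian}, it suffices to approximate a generating pair $(C,W)$ such that $W$ contains $\theta_0=p^*dz$ for a non-constant map $p:C\to\C/\Lambda$. Let $\zeta:\pi\to\Lambda$ be the period homomorphism of $\theta_0$. Its image has finite index, so $e^\zeta$ is a non-trivial character with values in $\varepsilon^\Z$. The mapping class group is transitive on primitive classes in $\Hom(\pi,\Z)$. We can therefore choose standard generators so that $e^\zeta$ is non-trivial on $a_1$ and trivial on all the others.

\smallskip\noindent\emph{Step 1: The space of monodromies.}
Let $Z\subset\Sys$ be the set of systems whose $z$-component has periods $\zeta$. It is defined by $2g$ equations, so it has dimension at least $4g-3$ at each of its points. For a system in $Z$, write
\[
\rho(a_i)=(\zeta(a_i),u_i),\qquad\rho(b_i)=(\zeta(b_i),v_i).
\]
The surface relation reads $(A_{\zeta(a_1)}-1)v_1=0$, so $v_1=0$.

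As in Lemma \ref{heisrelations}, $\rho$ lifts to the central extension $\C\ltimes\Heis$ of $G$, where $z$ acts by $\diag(e^z,e^{-z},1)$. In this group the lifts of $\rho(b_1)$ are central. For $i\geqslant2$, the commutator of the lifts of $\rho(a_i)$ and $\rho(b_i)$ is the central element $\det(u_i,v_i)$. Hence $\Mon(Z)$ lies in
\[
R=\{u_1\in\C^2\}\times\{(\xi,\eta):\langle\xi,\eta\rangle=0\}.
\]
This variety has dimension $4g-3$. It is normal, hence locally irreducible, since the quadric has rank $4g-4\geqslant3$.

\smallskip\noindent\emph{Step 2: Choice of a system.}
Let $W'$ be a complement of $\C\theta_0$ in $W$. For $\theta_1,\theta_2\in W'$, the system $(\theta_0,\theta_1,\theta_2)$ is integrated by
\[
z=\int\theta_0,\qquad u^x=\int e^z\theta_1,\qquad u^y=\int e^{-z}\theta_2 .
\]
So $\xi$ depends linearly on $\theta_1$ and $\eta$ depends linearly on $\theta_2$. Thus $B(\theta_1,\theta_2)=\langle\xi,\bar\eta\rangle$ is a sesquilinear form on $W'$.

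There is a basis of $W'$ with $B(\theta_1,\theta_2)=0$. This is clear if $B=0$. Otherwise, take $\theta_1$ with $B(\theta_1,\theta_1)\neq0$, and take $\theta_2\neq0$ in the kernel of $B(\theta_1,\cdot)$. We obtain a system $(C,\theta)\in Z$ with $W_\theta=W$.

\smallskip\noindent\emph{Step 3: Conclusion.}
By Lemma \ref{solapprox}, $\rho_\theta$ is a limit of points of $R$ with values in $\Lambda\ltimes(\Delta\otimes\Q)$. By Corollary \ref{open}, these are the monodromies of systems converging to $(C,\theta)$. For each of them, an automorphism $(z,u)\mapsto(z,mu)$ sends the monodromy into $\Lambda\ltimes\Delta$. We conclude by Lemma \ref{dictionary}.
\end{proof}

\section{Quotients of $\SL$}\label{s6}

In this section $G=\SL$ and $g\geqslant2$. We prove the following.

\begin{theorem}\label{slthm}
Let $\mathcal R\subset\Hom(\pi,\SL)$ be stable under the automorphisms of $\pi$ induced by orientation-preserving homeomorphisms. Assume that every finite subset of $\pi-\{1\}$ is sent to loxodromic elements by some $\rho\in\mathcal R$ with discrete image.

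Let $(C,\theta)$ be a system with $W_\theta$ generating. Then there are systems $(C',\theta')$ arbitrarily close to $(C,\theta)$, and numbers $t>0$, such that the monodromy of $t\theta'$ is conjugate to a non-elementary element of $\mathcal R$.
\end{theorem}

\subsection{One-cylinder differentials}

To a system we attach a quadratic differential:
\[
\theta=\begin{pmatrix}\theta_1&\theta_2\\ \theta_3&-\theta_1\end{pmatrix},\qquad q=-\det\theta=\theta_1^2+\theta_2\theta_3 .
\]
The differential of $\theta\mapsto q$ has image $W_\theta\cdot H^0(C,K_C)$. This map is therefore a submersion where $W_\theta$ is generating.

By a theorem of Masur \cite{masur}, on a fixed curve $C$, the differentials whose regular vertical trajectories are closed and fill a single cylinder are dense in $H^0(C,K_C^2)$. Having simple zeros is an open and dense condition. After perturbing $\theta$, we may thus work in the following setting.

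\begin{setting}\label{cylinder}
The differential $q$ has simple zeros. Its vertical critical graph has $4g-4$ trivalent vertices and a set $\mathcal E$ of $6g-6$ edges. The complement of this graph is a cylinder
\[
\{|\re\zeta|<h/2\}/\sqrt{-1}\,\ell\,\Z,\qquad q=d\zeta^2 .
\]
Its two sides are labelled by the sign of $\re\zeta$. We denote by $\alpha$ the core circle $\re\zeta=0$, and we take the base point $x_0$ on $\alpha$.

For $e\in\mathcal E$, the horizontal segment of length $h$ centred at the midpoint of $e$ has both ends on $\alpha$. Orient it. It leaves $\alpha$ towards a side $a=a(e)\in\{\pm1\}$ and comes back from a side $b=b(e)\in\{\pm1\}$. Joining its ends to $x_0$ along $\alpha$ gives a loop $\gamma_e$.
\end{setting}

\begin{lemma}\label{loops}
\begin{itemize}
\item[(i)] The loops $\alpha$ and $\gamma_e$ generate the fundamental group of the complement of the zeros of $q$.
\item[(ii)] The elements $\alpha$ and $[\alpha,\gamma_e\alpha\gamma_e^{-1}]$ are non-trivial in $\pi$.
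\item[(iii)] There is an orientation-preserving homeomorphism $\tau$ fixing $x_0$ such that $\tau(\alpha)=\alpha$ and $\tau(\gamma_e)=\alpha^{a(e)}\gamma_e\alpha^{-b(e)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The circle $\alpha$ and the horizontal segments cut $C$ into discs, each containing exactly one zero.

(ii) In the universal cover, geodesics for the metric $|q|$ are determined by their endpoints \cite[\S14]{strebel}. So $\alpha\neq1$, and a horizontal segment cannot meet the same lift of $\alpha$ twice. Hence $\gamma_e\notin\langle\alpha\rangle$. As $\alpha$ is simple, $\langle\alpha\rangle$ is a maximal cyclic subgroup of the surface group $\pi$. A conjugate $\gamma\alpha\gamma^{-1}$ therefore commutes with $\alpha$ only if $\gamma\in\langle\alpha\rangle$.

(iii) Take the product of suitably oriented Dehn twists along the circles $\re\zeta=\pm h/4$.
\end{proof}

Along $\alpha$ we use the branch $\sqrt q=d\zeta$. Along $\gamma_e$ we use the continuous branch which is positive on the horizontal segment. It equals $a(e)\,d\zeta$ at the start and $-b(e)\,d\zeta$ at the end. The integrals
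\[
Z_\alpha=\int_\alpha\sqrt q,\qquad Z_e=\int_{\gamma_e}\sqrt q
\]
extend holomorphically to the nearby triples $(C',q',x')$, which form a manifold of dimension $6g-5$. At $(C,q,x_0)$ we have $\re Z_\alpha=0$ and $\re Z_e=h$.

\begin{lemma}\label{periods}
The $6g-5$ functions $Z=(Z_\alpha,(Z_e)_e)$ are local coordinates at $(C,q,x_0)$.
\end{lemma}

\begin{proof}
Let $\hat C$ be the double cover on which $\sqrt q$ is single-valued, and let $\hat x^\pm$ be the preimages of $x_0$. By the theorem on period coordinates \cite{dh,veech}, the class of $\sqrt q$ in the anti-invariant part $H^1(\hat C,\{\hat x^\pm\};\C)^-$ is a local chart on the space of triples.

By Lemma \ref{loops}(i), the lifts of $\alpha$ and of the $\gamma_e$ generate $H_1(\hat C,\{\hat x^\pm\};\Z)$. The involution exchanges the two lifts of each loop. An anti-invariant class which vanishes on one lift of each loop is therefore zero. So $Z$ is the period chart followed by an injective linear map between spaces of dimension $6g-5$.
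\end{proof}

\subsection{Coordinates on representations}

We index rows and columns by $+$ and $-$. We write $v_+,v_-$ for the standard basis of $\C^2$ and $E_{a,b}$ for the elementary matrices. Call $\rho:\pi\to\SL$ \emph{normalized} if $\rho(\alpha)=\diag(\lambda,\lambda^{-1})$ with $|\lambda|>1$. We then write $\lambda(\rho)=\lambda$, and we let $\Delta_e(\rho)$ be the entry of $\rho(\gamma_e)$ in position $(a(e),-b(e))$. Thus
\[
\Delta_e(\rho)=\pm\det\big(v_{-a},\rho(\gamma_e)v_{-b}\big),
\]
with a sign depending only on $e$. Lemma \ref{loops}(iii) gives
\begin{equation}\label{twist}
\lambda(\rho\circ\tau^k)=\lambda(\rho),\qquad\Delta_e(\rho\circ\tau^k)=\lambda(\rho)^{2k}\Delta_e(\rho).
\end{equation}

\begin{lemma}\label{determine}
Let $\rho,\rho'$ be normalized. If $\lambda(\rho)=\lambda(\rho')$ and $\Delta_e(\rho)=\Delta_e(\rho')\neq0$ for all $e$, then $\rho=\rho'$.
\end{lemma}

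\begin{proof}
In the universal cover, the cylinder lifts to a union of strips. Let $s_+,s_-$ be the two sides of the strip containing the base point. Every side is of the form $\sigma=\delta s_a$, where $\delta\in\pi$ is unique modulo $\langle\alpha\rangle$. Choose one such $\delta$ for each side, and put
\[
w_\sigma=\rho(\delta)v_{-a},\qquad w'_\sigma=\rho'(\delta)v_{-a}.
\]
Another choice of $\delta$ multiplies both vectors by the same power of $\lambda$.

The two sides adjacent to an edge of the lifted critical graph are $\sigma=\delta s_{a(e)}$ and $\sigma'=\delta\gamma_es_{b(e)}$, for some $\delta$ and $e$. The hypothesis therefore gives
\[
\det(w_\sigma,w_{\sigma'})=\det(w'_\sigma,w'_{\sigma'})\neq0 .
\]
The three sides around a vertex are pairwise adjacent. So there is a unique element of $\SL$ sending their three vectors $w$ to their three vectors $w'$. The two ends of an edge share two sides, and hence give the same element. For each connected component $T$ of the lifted graph we obtain a unique $h_T\in\SL$ with $h_Tw_\sigma=w'_\sigma$ for all sides $\sigma$ bordering $T$. By uniqueness,
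\[
h_{\gamma T}=\rho'(\gamma)\,h_T\,\rho(\gamma)^{-1}\qquad(\gamma\in\pi).
\]

Let $T_\pm$ be the component bordered by $s_\pm$. It is stable under $\alpha$, so $h_{T_\pm}$ commutes with $\diag(\lambda,\lambda^{-1})$ and is diagonal. It also fixes $v_\mp$, so $h_{T_+}=h_{T_-}=1$. By equivariance, $h_T$ takes the same value on the two sides of every strip. The universal cover is connected, so $h_T=1$ for all $T$. The last displayed formula now gives $\rho'=\rho$.
\end{proof}

\subsection{Asymptotics of the monodromy}

We need the following standard WKB estimate, in a form which allows paths tangent to the vertical foliation.

\begin{lemma}\label{wkb}
Let $M\geqslant1$. Let $\phi:[0,1]\to\C$ and $R:[0,1]\to M_2(\C)$ have $C^1$-norm at most $M$, with $|\phi|\geqslant1/M$. Let $t>0$ satisfy $t\re\phi\geqslant-M$. If $t$ is large enough in terms of $M$, the solution of
\[
Y'=Y\big(t\,\diag(\phi,-\phi)+R\big),\qquad Y(0)=1,
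\]
satisfies
\[
e^{-t\int\phi}\,Y(1)=\diag\Big(e^{\int R_{++}},\ e^{-2t\int\phi+\int R_{--}}\Big)+O_M(1/t).
\]
\end{lemma}

\begin{proof}
Put $D=\diag(\phi,-\phi)$. Let $S$ be the off-diagonal matrix for which $R+[D,S]$ is diagonal. Its $C^1$-norm is bounded in terms of $M$. The function
\[
V(r)=e^{-t\int_0^r\phi}\,Y(r)\big(1+S(r)/t\big)
\]
satisfies $V'=V(N+O_M(1/t))$, where $N=\diag(R_{++},-2t\phi+R_{--})$. For $r'\leqslant r$, the norm of $\exp\int_{r'}^rN$ is at most $e^{3M}$. Variation of constants and Gr\"onwall's inequality give $V(1)=\exp\int_0^1N+O_M(1/t)$, and the claim follows.
\end{proof}

The matrices on the right-hand side are bounded. Multiplying the estimates, we see that the lemma also applies to paths made of a fixed number of smooth pieces.

By Lemma \ref{periods}, we can parametrize the triples near $(C,q,x_0)$ as $(C_s,q_s,x_s)$, for small $s\in\C^{6g-5}$, in such a way that $Z(s)=Z(0)+s$. Since $(C,\theta)\mapsto(C,q)$ is a submersion at our point, there is a holomorphic family of systems $\theta^s$ on $C_s$ with $\theta^0=\theta$ and $-\det\theta^s=q_s$. We compute monodromy at $x_s$, in a unimodular basis depending holomorphically on $s$ in which
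\[
\theta^s(x_s)=\diag(1,-1)\sqrt{q_s}.
\]
Here $\sqrt{q_s}$ is the branch close to $d\zeta$. Let $\rho_{t,w}$ be the monodromy of $t\theta^{s}$ for $s=w/t$.

\begin{proposition}\label{asymptotics}
There are constants $c_\alpha,c_e\in\C^\times$ such that, as $t\to+\infty$ and uniformly for $w$ in compact subsets of $\C^{6g-5}$,
\begin{align*}
\rho_{t,w}(\alpha)&=\diag\big(c_\alpha e^{tZ_\alpha(0)+w_\alpha},\ c_\alpha^{-1}e^{-tZ_\alpha(0)-w_\alpha}\big)+o(1),\\
e^{-tZ_e(0)}\rho_{t,w}(\gamma_e)&=c_e\,e^{w_e}E_{a(e),-b(e)}+o(1).
\end{align*}
\end{proposition}

\begin{proof}
Transport the loops to $C_s$ by a smooth trivialization of the family of pointed curves. Along one of them, parametrized by $r\in[0,1]$, write the chosen branch of $\sqrt{q_s}$ as $\phi\,dr$. Write also
\[
\theta^s=P\,\diag(\phi,-\phi)P^{-1}dr,
\]
where $P(r,s)\in\SL$ is continuous, and smooth on each piece of the loop. If $F$ integrates $t\theta^s$ along the loop, then $Y=P(0)^{-1}FP$ solves the equation of Lemma \ref{wkb} with $R=P^{-1}P'$. The monodromy is $P(0)Y(1)P(1)^{-1}$.

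For $s=0$, we have $\re\phi=0$ on the vertical pieces and $\re\phi>0$ on the horizontal piece. Since $s=O(1/t)$, the function $t\re\phi$ is bounded below. So Lemma \ref{wkb} applies with a uniform $M$. Moreover $t\int\phi$ is the relevant coordinate of $tZ(0)+w$.

For $\alpha$, the matrices $P(0)$ and $P(1)$ are diagonal, $\re Z_\alpha(0)=0$, and $R$ has trace zero. This gives the first formula.

For $\gamma_e$, we have $\re Z_e(0)=h>0$, so the second diagonal entry in Lemma \ref{wkb} tends to $0$. The matrices $P(0)$ and $P(1)$ are monomial, with first columns proportional to $v_{a}$ and $v_{-b}$ respectively. Hence $P(0)E_{+,+}P(1)^{-1}$ is a non-zero multiple of $E_{a,-b}$. This gives the second formula.
\end{proof}

\subsection{Proof of Theorem \ref{slthm}}

\noindent\emph{Step 1: Choice of a representation.}
By Lemma \ref{loops}(ii), some $\rho\in\mathcal R$ with discrete image sends $\alpha$ and all the commutators $[\alpha,\gamma_e\alpha\gamma_e^{-1}]$ to loxodromic elements. In a discrete group, two loxodromic elements with one common fixed point have the same two fixed points, and so commute \cite[\S5.1]{beardon}. Hence $\rho(\alpha)$ and $\rho(\gamma_e\alpha\gamma_e^{-1})$ have no common fixed point. In particular, $\rho$ is non-elementary.

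Conjugate $\rho$ so that it is normalized, and put $\lambda=\lambda(\rho)$. If $\Delta_e(\rho)$ were zero, $\rho(\gamma_e)$ would send the line $\C v_{-b}$ to $\C v_{-a}$, which would then be a common fixed point. So $\Delta_e(\rho)\neq0$ for all $e$.

\smallskip\noindent\emph{Step 2: The limit map.}
Let $t_k=2k\log|\lambda|/h$. The numbers $e^{t_kZ_\alpha(0)}$ and $\lambda^{-2k}e^{t_kZ_e(0)}$ have modulus $1$. We pass to a subsequence along which they all converge. By Proposition \ref{asymptotics}, there are $d_\alpha,d_e\in\C^\times$ such that, locally uniformly in $w$,
\[
\rho_{t_k,w}(\alpha)\to\diag\big(d_\alpha e^{w_\alpha},d_\alpha^{-1}e^{-w_\alpha}\big),\qquad
\lambda^{-2k}\rho_{t_k,w}(\gamma_e)\to d_ee^{w_e}E_{a(e),-b(e)} .
\]
Choose $w^*$ with $d_\alpha e^{w^*_\alpha}=\lambda$ and $d_ee^{w^*_e}=\Delta_e(\rho)$ for all $e$.

On a small ball $B$ around $w^*$ we have $|d_\alpha e^{w_\alpha}|>1$. For large $k$ there are therefore holomorphic maps $Q_k:B\to\SL$, converging uniformly to $1$, such that $\rho'_{k,w}=Q_k(w)^{-1}\rho_{t_k,w}Q_k(w)$ is normalized. The holomorphic maps
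\[
\Psi_k(w)=\Big(\lambda(\rho'_{k,w}),\ \big(\lambda^{-2k}\Delta_e(\rho'_{k,w})\big)_{e\in\mathcal E}\Big)
\]
converge uniformly on $B$ to $\Psi(w)=(d_\alpha e^{w_\alpha},(d_ee^{w_e})_e)$.

\smallskip\noindent\emph{Step 3: Conclusion.}
The map $\Psi$ is a local biholomorphism. For large $k$, there is thus $w_k\in B$ with $\Psi_k(w_k)=\Psi(w^*)$. By \eqref{twist}, the representations $\rho'_{k,w_k}$ and $\rho\circ\tau^k$ have the same $\lambda$ and the same non-zero $\Delta_e$. They are equal by Lemma \ref{determine}.

So for $s_k=w_k/t_k$, the monodromy of $t_k\theta^{s_k}$ is conjugate to a non-elementary element of $\mathcal R$. Since $s_k\to0$, the systems $(C_{s_k},\theta^{s_k})$ converge to $(C,\theta)$. \qed

\section{Proofs of the main results}\label{s7}

\begin{proof}[Proof of Theorem \ref{mainsl}]
A dense set of curves carry a system with $W_\theta$ generating. For $g\geqslant3$ this is Theorem \ref{laz}. For $g=2$, the whole space $H^0(C,K_C)$ is generating. It remains to check the hypothesis of Theorem \ref{slthm}.

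For (b), let $\mathcal R$ be the orbit of $\rho$ under the orientation-preserving automorphisms of $\pi$.

For (a), let $\mathcal R=\Hom(\pi,\Gamma)$. The group $\pi$ is fully residually free \cite{gbaumslag,bbaumslag}: for every finite subset of $\pi-\{1\}$, there is a homomorphism to a free group which kills none of its elements. We may take this free group of rank two. By the ping-pong lemma, $\Gamma$ contains a discrete free subgroup of rank two whose non-trivial elements are all loxodromic. Composing gives the required $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (i). A torus which receives a full map is a quotient of a Jacobian, hence is algebraic. With Proposition \ref{heisneg}, this shows that (i) implies (iii).

Assume (iii). If $G$ is solvable, (ii) is given by Propositions \ref{abelian}, \ref{heispos} and \ref{solpos}. If $G=\SL$, the lattice $\Gamma$ is non-elementary. Given a generating pair $(C,W)$, choose $\theta$ with $W_\theta=W$ and apply Theorem \ref{slthm} to $\mathcal R=\Hom(\pi,\Gamma)$. Since $W_{t\theta'}=W_{\theta'}$, Lemma \ref{dictionary} shows that $(C,W)$ lies in the closure of $\mathrm{FL}_g(X)$.
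\end{proof}

\begin{proof}[Proof of Corollary \ref{cormoduli}]
(a) A generating subspace has no base point, because $K_C^2$ has none. A general projection of a canonical curve to the plane is birational onto its image. So $\mathcal G_g$ contains a dense open set of pairs $(C,W)$ for which $W$ is base point free and $C\to\mathbb P(W^\vee)$ is generically injective.

Let $(C,W_f)$ lie in this set. Then $df$ vanishes nowhere. The map $C\to\mathbb P(W_f^\vee)$ is the Gauss map of $f$, which factors through the normalization of $f(C)$. Hence $f$ is generically injective. We conclude by Theorem \ref{main}.

(b) Cover Teichm\"uller space by countably many balls $U$ as in Sect.~\ref{s2}. As $\Hom(\pi,\Gamma)$ is countable, the non-zero systems with monodromy in $\Gamma$ form a countable union of connected submanifolds of $\Sys$, on each of which $\Mon$ is constant and the projection to $U$ has constant rank. For $\theta\neq0$, the space $W_\theta\cdot H^0(C,K_C)$ has dimension at least $g$. By Proposition \ref{immersion}(i), each of these ranks is at most $2g-3$. The claim follows from Lemma \ref{dictionary} and the constant rank theorem.
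\end{proof}

\begin{proof}[Proof of Corollary \ref{coriwa}]
The coordinates $(x,y)$ define a fibration of $X$ over a two-dimensional complex torus $T$. Assume that $X$ is not arithmetic. By Proposition \ref{heisneg}, the image of an irreducible curve in $T$ is a point or a translate of an elliptic curve. By Lemma \ref{heislattice}, $T$ contains elliptic curves, so in both cases the image lies in such a translate. The preimage of this translate in $X$ is a compact orbit of a two-dimensional abelian subgroup of $G$, hence a complex torus.

Assume now that $X$ is arithmetic. By Theorem \ref{main}, it suffices to show that a full map does not factor through a holomorphic map $j:A\to X$ with $A$ a complex torus. On $X$, the form $dx\wedge dy$ is the differential of a holomorphic $1$-form. Holomorphic $1$-forms on $A$ are translation invariant, hence closed. So $j^*dx\wedge j^*dy=0$, and the invariant forms $j^*dx$ and $j^*dy$ are linearly dependent. No map factoring through $j$ is therefore full.
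\end{proof}

\begin{thebibliography}{99}\small

\bibitem{bbaumslag} B. Baumslag, \emph{Residually free groups}, Proc. London Math. Soc. 17 (1967).

\bibitem{gbaumslag} G. Baumslag, \emph{On generalised free products}, Math. Z. 78 (1962).

\bibitem{beardon} A. Beardon, \emph{The geometry of discrete groups}, Springer, 1983.

\bibitem{bd} I. Biswas, S. Dumitrescu, \emph{The monodromy map from differential systems to character variety is generically immersive}, Publ. Res. Inst. Math. Sci. 59 (2023).

\bibitem{bdhhm} I. Biswas, S. Dumitrescu, L. Heller, S. Heller, \emph{Holomorphic $\mathfrak{sl}(2,\C)$-systems with Fuchsian monodromy} (with an appendix by T. Mochizuki), Ann. H. Lebesgue 8 (2025).

\bibitem{bdhh} I. Biswas, S. Dumitrescu, L. Heller, S. Heller, \emph{On the existence of holomorphic curves in compact quotients of $\SL$}, arXiv:2112.03131.

\bibitem{cdhl} G. Calsamiglia, B. Deroin, V. Heu, F. Loray, \emph{The Riemann--Hilbert mapping for $\mathfrak{sl}_2$-systems over genus two curves}, Bull. Soc. Math. France 147 (2019).

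\bibitem{chm} C. Ciliberto, J. Harris, R. Miranda, \emph{General components of the Noether--Lefschetz locus and their density in the space of all surfaces}, Math. Ann. 282 (1988).

\bibitem{cp} E. Colombo, G. P. Pirola, \emph{Some density results for curves with non-simple Jacobians}, Math. Ann. 288 (1990).

\bibitem{dh} A. Douady, J. Hubbard, \emph{On the density of Strebel differentials}, Invent. Math. 30 (1975).

\bibitem{fg} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem{gmn} D. Gaiotto, G. Moore, A. Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. 234 (2013).

\bibitem{ghys} \'E. Ghys, \emph{D\'eformations des structures complexes sur les espaces homog\`enes de $\mathrm{SL}(2,\C)$}, J. Reine Angew. Math. 468 (1995).

\bibitem{gieseker} D. Gieseker, \emph{A lattice version of the KP equation}, Acta Math. 168 (1992).

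\bibitem{gupta} S. Gupta, \emph{Asymptoticity of grafting and Teichm\"uller rays}, Geom. Topol. 18 (2014).

\bibitem{hw} A. Huckleberry, J. Winkelmann, \emph{Subvarieties of parallelizable manifolds}, Math. Ann. 295 (1993).

\bibitem{km} J. Kahn, V. Markovi\'c, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. 175 (2012).

\bibitem{lm} Y. Lin, V. Markovi\'c, \emph{Holomorphic curves in compact quotients of $\mathrm{SL}(2,\C)$}, arXiv:2605.24943.

\bibitem{masur} H. Masur, \emph{The Jenkins--Strebel differentials with one cylinder are dense}, Comment. Math. Helv. 54 (1979).

\bibitem{nakamura} I. Nakamura, \emph{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. 10 (1975).

\bibitem{raghunathan} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{rogov} V. Rogov, \emph{K\"ahler submanifolds in Iwasawa manifolds}, arXiv:1710.02180.

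\bibitem{strebel} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem{veech} W. Veech, \emph{Moduli spaces of quadratic differentials}, J. Analyse Math. 55 (1990).

\bibitem{wang} H.-C. Wang, \emph{Complex parallisable manifolds}, Proc. Amer. Math. Soc. 5 (1954).

\bibitem{winkelmann} J. Winkelmann, \emph{Complex analytic geometry of complex parallelizable manifolds}, M\'em. Soc. Math. France 72--73 (1998).

\end{thebibliography}
\end{document}
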